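\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts, mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathfrak{X}}
\newcommand{\ind}{\mathcal{I}}
\newcommand{\vn}{\mathscr{R}(\Gamma)}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\iso}{\mathcal{T}}
\newcommand{\ipr}[2]{\{#1,#2\}}

\title{Intertwining Operators and\\ Noncommutative Reproducing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of a theorem of Barbieri, Hern\'andez and Paternostro: the orbits of countably many vectors under a dual integrable representation of a discrete group form a Riesz or frame sequence exactly when the images of those vectors under a Helson map form a modular Riesz or frame sequence with the same bounds. The proof rests on the fact that the Hilbert space adjoint of a bounded intertwining operator is also its adjoint for the operator-valued inner product. The modular inequalities then follow from the scalar ones by taking the square root of a bounded positive operator.
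\end{abstract}

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

The purpose of this note is to simplify the proof of the characterization, obtained in \cite{BHP15}, of the Riesz and frame sequences that consist of orbits of a discrete group. The model for such results is the theory of shift-invariant subspaces of $L^2(\R^d)$, where a question on all the integer translates of a family of functions is reduced to a question on the Fourier fibers of the functions themselves \cite{BDR94, RS95, Bownik00}. Versions for locally compact abelian groups can be found in \cite{CP10, HSWW10}.

For nonabelian groups, Barbieri, Hern\'andez and Parcet \cite{BHParcet} replaced the dual group by the group von Neumann algebra and settled the case of one generator. A simpler proof of that case, through the Gram operator, is in \cite{BHP16}. For countably many generators, the answer of Barbieri, Hern\'andez and Paternostro \cite{BHP15}, to which they return in \cite[\S 6]{BHP18}, takes the form of operator inequalities in a Hilbert module.

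The traces of these inequalities are the usual Riesz and frame conditions, so the substance of the theorem is the way back, from numbers to operators. We will see that this step needs only one elementary lemma on operators that commute with the group.

\subsection{Setting}

Throughout, $\Gamma$ is a countable discrete group with identity $\mathrm{e}$, and $\Pi$ is a unitary representation of $\Gamma$ on a separable Hilbert space $\Hil$. Scalar products are linear in the first variable. A countable indexed family $\{f_k\}$ in a Hilbert space is a \emph{Riesz sequence} with bounds $0 < A \leq B < \infty$ if
\begin{equation}\label{eq:Riesz}
A \sum_k |c_k|^2 \leq \Big\|\sum_k c_k f_k\Big\|^2 \leq B \sum_k |c_k|^2
\end{equation}
for all finitely supported scalar sequences $c$. It is a \emph{frame sequence} with these bounds if every $f$ in its closed linear span satisfies
\begin{equation}\label{eq:frame}
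A \|f\|^2 \leq \sum_k |\langle f, f_k\rangle|^2 \leq B \|f\|^2 .
\end{equation}

Let $\rho(\gamma)\delta_{\gamma'} = \delta_{\gamma'\gamma^{-1}}$ be the right regular representation on $\ell_2(\Gamma)$. We write $\vn$ for the von Neumann algebra it generates, $\tau(F) = \langle F\delta_{\mathrm{e}},\delta_{\mathrm{e}}\rangle$ for its trace, and $L^p(\vn)$ for the associated noncommutative $L^p$ spaces. Only the following textbook facts about them are needed (see \cite{Nelson74, PX03} or \cite[Ch.~IX, \S 2]{Takesaki}).
\begin{itemize}
\item[I)] The products $L^2(\vn) \times L^2(\vn) \to L^1(\vn)$ and $L^p(\vn) \times \vn \to L^p(\vn)$, $p = 1,2$, satisfy H\"older's inequality. An operator $F \in L^1(\vn)$ is in $L^2(\vn)$ exactly when $|F|^2 = F^*F$ is in $L^1(\vn)$. The positive elements of $L^1(\vn)$ form a closed cone, and $\tau$ is a continuous positive functional on $L^1(\vn)$.
\item[II)] (Plancherel) The $\rho(\gamma)$ form an orthonormal basis of $L^2(\vn)$ for the scalar product $\tau(G^*F)$. Thus $\tau(|F|^2) = \sum_{\gamma} |\tau(F\rho(\gamma))|^2$ for $F \in L^2(\vn)$.
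\item[III)] (Uniqueness) An element $F$ of $L^1(\vn)$ is determined by its Fourier coefficients $\tau(F\rho(\gamma))$, $\gamma \in \Gamma$. Indeed, $L^1(\vn)$ is the predual of $\vn$, and the span of $\rho(\Gamma)$ is weak$^*$ dense in $\vn$.
\end{itemize}

Given a $\sigma$-finite measure space $(\M,\nu)$, let $\W(\M) = L^2((\M,\nu),L^2(\vn))$. The algebra $\vn$ acts on this Hilbert space by $(xF)(t) = x(t)F$, and each map $x \mapsto x\rho(\gamma)$ is unitary, with inverse $x \mapsto x\rho(\gamma)^*$. The next two definitions are those of \cite{BHP15}.

\begin{defi}
The triple $(\Gamma,\Pi,\Hil)$ is \emph{dual integrable} when it has a \emph{bracket}, that is, a sesquilinear map $[\cdot,\cdot] : \Hil \times \Hil \to L^1(\vn)$ with
$$
\tau([\varphi,\psi]\rho(\gamma)) = \langle \varphi, \Pi(\gamma)\psi\rangle , \qquad \varphi,\psi \in \Hil, \ \gamma \in \Gamma .
$$
A \emph{Helson map} is a linear isometry $\iso$ of $\Hil$ into some $\W(\M)$ such that $\iso[\Pi(\gamma)\varphi] = \iso[\varphi]\rho(\gamma)^*$ for all $\gamma$ and $\varphi$. Its range $\Kil$ carries the inner product $\ipr{\iso[\varphi]}{\iso[\psi]}_\Kil = [\varphi,\psi]$.
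\end{defi}

For a countable family $\Phi = \{\varPhi_j\}_{j \in \ind} \subset \Kil$, let $\E_\Phi$ be the closure of the set of finite sums $\sum_j \varPhi_j C_j$ with $C_j \in \vn$. That these sums stay in $\Kil$ will be proved in Corollary \ref{cor:module}.

\begin{defi}
The family $\Phi$ is a \emph{modular Riesz sequence} with bounds $A, B$ if
\begin{equation}\label{eq:mRiesz}
A \sum_{j} |C_j|^2 \leq \Big\{\sum_{j} \varPhi_j C_j , \sum_{j} \varPhi_j C_j\Big\}_\Kil \leq B \sum_{j} |C_j|^2
\end{equation}
whenever $\{C_j\}_{j \in \ind} \subset \vn$ is finitely supported. It is a \emph{modular frame sequence} with bounds $A, B$ if, for each $\varPsi \in \E_\Phi$, the series below converges in $L^1(\vn)$ and
\begin{equation}\label{eq:mframe}
A \ipr{\varPsi}{\varPsi}_\Kil \leq \sum_{j} |\ipr{\varPsi}{\varPhi_j}_\Kil|^2 \leq B \ipr{\varPsi}{\varPsi}_\Kil .
\end{equation}
\end{defi}

\subsection{Results}

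We will prove the following statement, which is \cite[Th.~6]{BHP15} in full.

\begin{theo}\label{theo:main}
Suppose that $(\Gamma,\Pi,\Hil)$ is dual integrable, with Helson map $\iso$. Given a countable family $\{\phi_j\}_{j \in \ind}$ in $\Hil$, put
$$
E = \{\Pi(\gamma)\phi_j\}_{(j,\gamma) \in \ind \times \Gamma} , \qquad \Phi = \{\iso[\phi_j]\}_{j \in \ind} .
$$
For any $0 < A \leq B < \infty$,
\begin{itemize}
\item[i.] $E$ is a Riesz sequence with bounds $A, B$ if and only if $\Phi$ is a modular Riesz sequence with bounds $A, B$;
\item[ii.] $E$ is a frame sequence with bounds $A, B$ if and only if $\Phi$ is a modular frame sequence with bounds $A, B$.
\end{itemize}
\end{theo}

In Section \ref{sec:intertwining} we show, by comparing Fourier coefficients, that a bounded operator commuting with $\Gamma$ can be moved across the operator-valued inner product just as it is moved across the scalar product. In Section \ref{sec:reproducing} this is applied to the ordinary synthesis operator $U$ of the orbits. Part $i.$ is then read off from $U^*U$, and part $ii.$ from $UU^*$.

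The proof in \cite{BHP15} goes from traces to operators by contradiction, cutting a possibly unbounded operator by its negative spectral projection (Lem.~58 and Th.~59 there). That projection need not be a trigonometric polynomial, so a module theory has to be in place first. It is built from weighted $L^2$ spaces, isometries on cyclic subspaces and strong approximation by polynomials (Prop.~18 to Prop.~21), and from products with unbounded coefficients (Prop.~29 to Th.~34). The weighted spaces and cyclic isometries are also developed in \cite{BHP18}. Here Lemma \ref{lem:key} replaces both the spectral argument and this preparation, and no result of those papers is assumed. We do keep from \cite{BHP15} the integral formula for the bracket and the easy implications, obtained by taking traces.

Finally, the ideas behind Lemma \ref{lem:key} are classical in the theory of Hilbert modules. Automatic adjointability of bounded module maps goes back to Paschke \cite{Paschke73} for self-dual modules, and the square root argument is standard \cite[Lem.~4.1]{Lance95}. That identity \eqref{eq:basic} below determines the inner product of an $L^2$ module is noted by Junge and Sherman \cite[\S 3]{JS05}. For inner products with values in a $C^*$-algebra, modular frames are studied through their frame transform in \cite{FL02, Arambasic07}, and finite ones are compared with frames of orbits in \cite{AE20, BEV22}. The adjoint relation for the synthesis operator appears in \cite[Lem.~53]{BHP15}, as a consequence of the upper modular inequality. The point of the present proof is that this relation holds for every bounded operator commuting with $\Gamma$, so that it is available before the modular inequalities and can be used to prove them.

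\section{Intertwining operators}\label{sec:intertwining}

In this section we extend the inner product of $\Kil$ to the ambient space and prove the lemma on which everything depends. For $x, y \in \W(\M)$ set
$$
\ipr{x}{y} = \int_\M y(t)^* x(t) \, d\nu(t) .
$$
By I), this is a Bochner integral in $L^1(\vn)$, and $\ipr{x}{x} \geq 0$. Since $G \mapsto \tau(GF)$ is continuous on $L^1(\vn)$, it passes under the integral, which gives
\begin{equation}\label{eq:basic}
\tau(\ipr{x}{y}F) = \langle xF, y\rangle , \qquad F \in \vn .
\end{equation}
For a Helson map $\iso$, the Fourier coefficients of $\ipr{\iso[\varphi]}{\iso[\psi]}$ are therefore
$$
\langle \iso[\varphi]\rho(\gamma), \iso[\psi]\rangle = \langle \iso[\varphi], \iso[\psi]\rho(\gamma)^*\rangle = \langle \varphi, \Pi(\gamma)\psi\rangle .
$$
By III), $\ipr{\cdot}{\cdot}$ agrees with $\ipr{\cdot}{\cdot}_\Kil$ on $\Kil$, and we drop the subscript from now on.

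We call a bounded linear operator $Q : \W(\M_1) \to \W(\M_2)$ an \emph{intertwiner} if $Q(x\rho(\gamma)) = (Qx)\rho(\gamma)$ for all $x$ and $\gamma$. Linear combinations and products of intertwiners are intertwiners. So are their adjoints, because $\Gamma$ acts by unitaries.

\begin{lem}\label{lem:key}
Let $Q : \W(\M_1) \to \W(\M_2)$ be an intertwiner, $x \in \W(\M_1)$ and $y \in \W(\M_2)$. Then
\begin{itemize}
\item[i.] $\ipr{Qx}{y} = \ipr{x}{Q^*y}$;
\item[ii.] $Q(xF) = (Qx)F$ for all $F \in \vn$;
\item[iii.] if $\M_1 = \M_2$ and $Q \geq 0$, then $\ipr{Qx}{x} \geq 0$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:basic}, for every $F \in \vn$,
$$
\tau(\ipr{Qx}{y}F) = \langle (Qx)F, y\rangle \qquad \textnormal{and} \qquad \tau(\ipr{x}{Q^*y}F) = \langle Q(xF), y\rangle .
$$
The right hand sides agree when $F = \rho(\gamma)$, so III) gives $i.$ But then the left hand sides agree for all $F$ and $y$, which gives $ii.$ For $iii.$, the operator $Q^{1/2}$ is a norm limit of polynomials in $Q$, hence a selfadjoint intertwiner. Applying $i.$ to it, we get $\ipr{Qx}{x} = \ipr{Q^{1/2}x}{Q^{1/2}x} \geq 0$.
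\end{proof}

\begin{cor}\label{cor:module}
Let $X \subset \W(\M)$ be a closed subspace with $X\rho(\gamma) \subset X$ for all $\gamma \in \Gamma$. Then the orthogonal projection $\Proj$ onto $X$ is an intertwiner, and $XF \subset X$ for all $F \in \vn$. In particular, this applies to $X = \Kil$.
\end{cor}
\begin{proof}
A subspace invariant under a group of unitaries has an invariant orthogonal complement, so $\Proj$ is an intertwiner. For $x \in X$, point $ii.$ of Lemma \ref{lem:key} gives $xF = (\Proj x)F = \Proj(xF) \in X$.
\end{proof}

\section{Riesz and frame sequences of orbits}\label{sec:reproducing}

In this section we deduce the theorem from Lemma \ref{lem:key}. Coefficients will be taken in $\W(\ind) = \ell_2(\ind,L^2(\vn))$, which corresponds to counting measure on $\ind$. Its inner product is $\ipr{C}{D} = \sum_j D_j^* C_j$, the series being absolutely convergent in $L^1(\vn)$. Let $e_j \in \W(\ind)$ have the identity operator in position $j$ and zeros elsewhere. Then $\ipr{C}{e_j} = C_j$, and by II) the vectors $e_j\rho(\gamma)^*$ form an orthonormal basis of $\W(\ind)$.

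\begin{proof}[Proof of Theorem \ref{theo:main}]
Write $\varPhi_j = \iso[\phi_j]$. The isometry $\iso$ carries $E$ to the family
$$
\varPhi_{j,\gamma} = \varPhi_j\rho(\gamma)^* , \qquad (j,\gamma) \in \ind \times \Gamma ,
$$
so we may work with this family in place of $E$. Its closed linear span is contained in $\E_\Phi$, and equals $\E_\Phi$ by Corollary \ref{cor:module}.

\medskip\noindent
\emph{From modular to scalar inequalities.} Assume \eqref{eq:mRiesz}. For finitely supported scalars $c_{j,\gamma}$, take $C_j = \sum_\gamma c_{j,\gamma}\rho(\gamma)^*$. By II) and \eqref{eq:basic}, the trace of \eqref{eq:mRiesz} is \eqref{eq:Riesz} for the family $\{\varPhi_{j,\gamma}\}$. Assume instead \eqref{eq:mframe}. Then each $\ipr{\varPsi}{\varPhi_j}$ is in $L^2(\vn)$, and II) and \eqref{eq:basic} give
$$
\tau(|\ipr{\varPsi}{\varPhi_j}|^2) = \sum_{\gamma} |\langle \varPsi\rho(\gamma), \varPhi_j\rangle|^2 = \sum_{\gamma} |\langle \varPsi, \varPhi_{j,\gamma}\rangle|^2 .
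$$
So the trace of \eqref{eq:mframe} is \eqref{eq:frame}.

\medskip\noindent
\emph{From scalar to modular inequalities.} Assume that $\{\varPhi_{j,\gamma}\}$ satisfies \eqref{eq:Riesz} or \eqref{eq:frame}. In both cases the upper bound in \eqref{eq:Riesz} holds: under \eqref{eq:frame}, a finite sum $f = \sum c_{j,\gamma}\varPhi_{j,\gamma}$ satisfies $\|f\|^2 = \sum c_{j,\gamma}\langle \varPhi_{j,\gamma}, f\rangle \leq \|c\|_{\ell_2}\sqrt{B}\,\|f\|$. Hence there is a bounded synthesis operator
$$
U : \W(\ind) \to \W(\M) , \qquad U(e_j\rho(\gamma)^*) = \varPhi_j\rho(\gamma)^* ,
$$
and it is an intertwiner, as one checks on the basis vectors. Point $ii.$ of Lemma \ref{lem:key} for $U$, and point $i.$ for $U^*$, give
$$
UC = \sum_j \varPhi_j C_j \qquad \textnormal{and} \qquad (U^*\varPsi)_j = \ipr{U^*\varPsi}{e_j} = \ipr{\varPsi}{\varPhi_j}
$$
for finitely supported $C = \{C_j\} \subset \vn$ and all $\varPsi \in \W(\M)$. By point $i.$ again, the middle terms of \eqref{eq:mRiesz} and \eqref{eq:mframe} are
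\begin{align}
\Big\{\sum_{j} \varPhi_j C_j , \sum_{j} \varPhi_j C_j\Big\} & = \ipr{UC}{UC} = \ipr{U^*UC}{C} , \label{eq:Gram}\\
\sum_j |\ipr{\varPsi}{\varPhi_j}|^2 & = \ipr{U^*\varPsi}{U^*\varPsi} = \ipr{UU^*\varPsi}{\varPsi} , \label{eq:frameop}
\end{align}
and the last series converges in $L^1(\vn)$ because $U^*\varPsi \in \W(\ind)$.

The Riesz condition \eqref{eq:Riesz} says that $A\Id \leq U^*U \leq B\Id$. Point $iii.$ of Lemma \ref{lem:key}, applied to $U^*U - A\Id$ and $B\Id - U^*U$, turns \eqref{eq:Gram} into \eqref{eq:mRiesz}, since $\ipr{C}{C} = \sum_j |C_j|^2$.

For frames, let $\Proj$ be the orthogonal projection onto $\E_\Phi$. The quantity $\|U^*\varPsi\|^2 = \sum_{j,\gamma}|\langle \varPsi,\varPhi_{j,\gamma}\rangle|^2$ does not change when $\varPsi$ is replaced by $\Proj\varPsi$, so \eqref{eq:frame} says that $A\Proj \leq UU^* \leq B\Proj$. Point $iii.$, applied to the intertwiners $UU^* - A\Proj$ and $B\Proj - UU^*$, turns \eqref{eq:frameop} into \eqref{eq:mframe} for all $\varPsi \in \E_\Phi$.
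\end{proof}

We close with two by-products of the argument, both for a frame sequence $E$ with bounds $A, B$.

\begin{rem}
The gap in each modular inequality is an explicit square. For instance, if $\varPsi \in \E_\Phi$ and $\varTheta = (UU^* - A\Proj)^{1/2}\varPsi$, then
$$
\sum_j |\ipr{\varPsi}{\varPhi_j}|^2 - A\ipr{\varPsi}{\varPsi} = \ipr{\varTheta}{\varTheta} .
$$
Moreover, since $UU^* \leq B\Id$, the upper inequality in \eqref{eq:mframe} holds for every $\varPsi \in \Kil$, and not only on $\E_\Phi$. Thus the obstruction to this extension discussed in \cite[Rem.~50]{BHP15} does not occur here.
\end{rem}

\begin{rem}
Let $Q$ be the inverse of $UU^*$ on $\E_\Phi$, extended by zero on $\E_\Phi^\perp$. It is a selfadjoint intertwiner, so $(U^*Q\varPsi)_j = \ipr{Q\varPsi}{\varPhi_j} = \ipr{\varPsi}{Q\varPhi_j}$. Applying $U$ gives the reproducing formula of \cite[Th.~66]{BHP15} for $\Phi$, namely
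$$
\varPsi = \sum_j \varPhi_j \ipr{\varPsi}{Q\varPhi_j} , \qquad \varPsi \in \E_\Phi .
$$
Here $F \mapsto \varPhi_j F = U(e_jF)$ is extended by continuity from $\vn$ to $L^2(\vn)$.
\end{rem}

\end{document}
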